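# The Optimal Size of the Computational Hilbert Space of Silicon Dangling-Bond Charge Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract**

An array of $N$ silicon dangling-bond charge qubits has a Hilbert space of dimension $\binom{4N}{3N}$, which grows as $(256/27)^N$. This space is known to reduce to blocks of dimension $2^N$ if qubit loss is neglected and every spin is preserved. We remove both assumptions within the extended Hubbard model and ask for the smallest subspace that approximates all states reachable by gate pulses in a time $\tau$. We construct such a subspace for any layout and any Coulomb interaction. For interactions of bounded range we prove a matching lower bound, valid for every choice of basis. For chain and brick-wall arrays with inter-pair tunneling $T'$ and small $y=|T'|\tau/\hbar$, the optimal dimension is $2^N\exp\{N[\nu y^2\ln(1/y^2)+O(y^2)]\}$, with $\nu=1$ and $\nu=2$ respectively. Finally, a charging gap and smooth pulses are shown to suppress qubit loss for exponentially long times.

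Keywords: Dangling-Bond Pair (DBP⁻), Charge Qubit, Extended Hubbard Model, Hilbert Space Reduction, Kolmogorov Width

## 1. Introduction

Semiconductor quantum dots can store quantum information in the spin [1] or the position [2] of an electron. On a hydrogen-terminated silicon surface, a single dangling bond acts as an atomic quantum dot [3]. Two such dots sharing an excess electron form a dangling-bond pair (DBP⁻), which has been proposed as a charge qubit [4].

Modeling many such qubits requires a manageable Hilbert space. Shaterzadeh-Yazdi [5] showed that the dimension $\binom{4N}{3N}$ drops to $4^N$ when qubit loss is neglected, and to $2^N$ per block when the spins are also preserved. Both reductions are exact when tunneling between pairs vanishes. For nonzero tunneling, that analysis does not bound the resulting error or say how many states are needed.

Several general results bear on this question. Truncation by excitation number has rigorous error bounds for relaxing spins [6] and for bosons and gauge fields [7]. Upper estimates are also known for the Kolmogorov widths of reachable sets of bilinear control systems [8]. These works do not determine the optimal dimension for a many-body system. The global leakage bounds of [9, 10] require an isolated energy band, whereas the qubit band here has a width proportional to $N$. Prethermalization theorems avoid that requirement, but use an integer spectrum [11] or sufficiently fast decay of the interactions [12].

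Here we determine the optimal dimension with neither assumption of [5]. Theorem 1 gives an explicit reduced space for arbitrary pulses. Theorem 2 shows that no other subspace does substantially better, and fixes the leading constant for a one-dimensional and a two-dimensional layout. We know of no earlier sharp result of this kind. Theorem 3 gives conditions under which the dimensions $4^N$ and $2^N$ remain accurate for much longer.

Some of the tools are borrowed. Bounding the growth of an excitation count through matrix elements of order $\sqrt{k}$ follows [7, 13]. Theorem 3 combines Bloch's wave operator [14] with weighted locality norms like those of [11]. The new ingredients are an edge-cover count that loses no constant factor, and a pulse sequence that attains it.

Section 2 introduces the model and defines the optimal dimension. Section 3 proves the bounds and discusses classical memory. Section 4 concludes.

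## 2. Arrays of Dangling-Bond Pair Charge Qubits

Each DBP⁻ has three electrons in four spin orbitals. We therefore count holes, so that $N$ qubits have $N$ holes on $2N$ sites. The particle–hole transformation preserves the form of the extended Hubbard Hamiltonian of [4, 5]:

$$H(t)=-\sum_{i<j,\sigma}T_{ij}(c^\dagger_{i\sigma}c_{j\sigma}+\text{h.c.})+\sum_iU_in_{i\uparrow}n_{i\downarrow}+\sum_{i<j}W_{ij}n_in_j+\sum_iv_i(t)n_i .\tag{1}$$

Here $c^\dagger_{i\sigma}$ creates a hole, $n_i=n_{i\uparrow}+n_{i\downarrow}$ and $\hbar=1$. The gate potentials $v_i(t)$ include the on-site energies. Unless stated otherwise, they are arbitrary piecewise continuous functions. Loss to the conduction band or to donors lies outside (1) and is not treated.

A *bond* joins two sites with $T_{ij}\ne0$, and it is *weak* if the sites belong to different pairs. Join two pairs by an edge if they share a weak bond. Let this graph have $B$ edges and degree at most $z$. We write

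$$H(t)=H_0(t)+K,\qquad K=\sum_bK_b,\qquad \kappa=\max_b\|K_b\|,$$

where $K_b$ is the tunneling across edge $b$ and its norm is taken in Fock space. The part $H_0(t)$ conserves the numbers of up and down holes in every pair. Thus $K$ is the only cause of qubit loss and spin exchange.

Let $P$ project onto the desired space $\mathbb H_d$, which has one hole in each pair. Fixing the spins $s=(s_1,\dots,s_N)$ selects a block $\mathbb H_s$ of dimension $2^N$, with projector $P_s$. The operators $K_bP_s$ have mutually orthogonal ranges, so

$$\Lambda:=\|KP_s\|^2=\Big\|\sum_bP_sK_b^2P_s\Big\|\le B\kappa^2 .\tag{2}$$

Call a state *reachable* if it evolves from a normalized state of $\mathbb H_s$ in time at most $\tau$, for some gate potentials. We define

$$D(\tau,\varepsilon)=\min\{\dim\mathbb V:\ \text{every reachable state is within distance }\varepsilon\text{ of the subspace }\mathbb V\}.$$

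This is the inverse of the Kolmogorov width of the reachable set. It counts the amplitudes needed to store a state in the best fixed basis. For $\varepsilon<1$ we always have $D\ge2^N$, and the result of [5] is the case $K=0$, where equality holds.

## 3. Hilbert Space Analysis

We first note that an error must be allowed. The argument is the standard one of the unitary group approach [15].

**Proposition 1.** *Suppose that the bonds connect all sites, and that $s$ has $N_\uparrow$ up and $N_\downarrow$ down spins. Then $D(\tau,0)=\binom{2N}{N_\uparrow}\binom{2N}{N_\downarrow}$ for every $\tau>0$.*

*Proof.* Conservation of $N_\uparrow$ and $N_\downarrow$ gives the upper bound. Conversely, consider the span of the states reached with piecewise constant potentials. By analyticity in the pulse durations, it does not depend on $\tau$. It is therefore invariant under $H$ for all constant potentials, and hence under every $n_i$.

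Commutators give $\sum_\sigma c^\dagger_{i\sigma}c_{j\sigma}$, first for each bond and then for all $i,j$. The span is thus invariant under all invertible linear maps of the orbitals and, by continuity, under all linear maps. A configuration in $\mathbb H_s$ occupies $N$ distinct orbitals, so it can be mapped to any configuration with the same $N_\uparrow$ and $N_\downarrow$. ∎

For $N_\uparrow=N_\downarrow$ this dimension is $(256/27)^{N+o(N)}$. Arbitrarily weak tunneling therefore removes the whole exponential saving if exactness is demanded.

### 3.1 A reduced space for arbitrary pulses

The following lemma will be applied both to pairs and to single sites, so we state it for general *cells*. Suppose that $H_0(t)$ conserves the up and down hole numbers of each cell, and that these numbers are initially definite. Define $K_b,z,\kappa,\Lambda$ as above, with the initial sector in place of $\mathbb H_s$.

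A cell is a *defect* if its hole numbers differ from their initial values. Let $Y$ be the set of defects, and let $g$ be the smallest number of edges whose ends cover $Y$. Then $|Y|\le2g$. Probabilities refer to a measurement of the occupation numbers.

**Lemma 1.** *Let $\gamma=2z^{3/2}\kappa\tau<1$. At any time $t\le\tau$, for every $r\ge0$ and every set $S$ of cells,*

$$\Pr\big[(1-\gamma)\sqrt g\ge\sqrt\Lambda\,\tau+r\big]\le e^{-r^2},\tag{3}$$

$$\Pr[S\subseteq Y]\le(2z\kappa\tau)^{|S|}.\tag{4}$$

*A given cell is a defect with probability at most $(z\kappa\tau)^2$.*

*Proof.* Let $\Pi_k$ project onto $g=k$. A hop changes $Y$ only on one edge, so it changes $g$ by at most one.

Let $R_b$ project onto states with no defect at the ends of $b$ or at their neighbors. Split $\Pi_{k+1}K\Pi_k=A+A'$, where

$$A=\sum_b\Pi_{k+1}K_bR_b\Pi_k .$$

After a hop in $A$, the two ends of $b$ form a connected component of $Y$. Let $I_b$ project onto this event. No edge meets two components of $Y$, so $\sum_bI_b\le g$.

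Moreover, $\|\sum_bR_bK_b^2R_b\|\le\Lambda$. Indeed, in each sector of fixed cell numbers, this operator is a partial sum of the positive terms in (2), acting on cells that are not defects. The Cauchy–Schwarz inequality now gives

$$|\langle\phi|A|\chi\rangle|\le\sum_b\|I_b\Pi_{k+1}\phi\|\,\|K_bR_b\Pi_k\chi\|\le\sqrt{(k+1)\Lambda}\;\|\phi\|\|\chi\| .$$

In $A'$, a given initial sector allows at most $z^2|Y|\le2z^2k$ edges. A hop that raises $g$ must leave a defect at an end of its edge, so a given final sector allows at most $2z(k+1)$ edges. The same inequality gives $\|A'\|\le2z^{3/2}\kappa\sqrt{k(k+1)}$. For any integer $m$ and all $k<m$, it follows that

$$\|\Pi_{k+1}K\Pi_k\|\le\beta\sqrt{k+1},\qquad\beta=\sqrt\Lambda+2z^{3/2}\kappa\sqrt m .\tag{5}$$

Put $g_m=\min(g,m)$ and $M_j=\langle\binom{g_m}{j}\rangle$. Since $H_0$ commutes with $g$, and $(k+1)\binom k{j-1}=j\binom{k+1}j$,

$$\dot M_j\le2\beta\sum_{k<m}\binom k{j-1}\sqrt{k+1}\,\|\Pi_k\psi\|\|\Pi_{k+1}\psi\|\le2\beta\sqrt{jM_{j-1}M_j}.$$

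We have $M_0=1$, and $M_j(0)=0$ for $j\ge1$. Induction gives $M_j\le(\beta t)^{2j}/j!$, which are the binomial moments of a Poisson distribution.

With $p=\beta^2\tau^2$, we obtain $\langle u^{g_m}\rangle\le e^{(u-1)p}$ for $u\ge1$. If $m\ge p$, the choice $u=m/p$ yields

$$\Pr[g\ge m]\le e^{m-p}(p/m)^m\le e^{-(\sqrt m-\sqrt p)^2}.$$

Since $\sqrt m-\sqrt p=(1-\gamma)\sqrt m-\sqrt\Lambda\tau$, this proves (3).

For (4), let $Q_S$ project onto $S\subseteq Y$, and set $f_S=\|Q_S\psi\|$. Only edges meeting $S$ fail to commute with $Q_S$. For these, $Q_SK_b=Q_SK_bQ_{S\setminus b}$. Hence

$$\dot f_S\le\kappa\sum_{b\cap S\ne\emptyset}f_{S\setminus b}.$$

For one cell this gives $f_S\le z\kappa t$. In general the sum has at most $z|S|$ terms, and $|S\setminus b|\ge|S|-2$. Induction gives $f_S\le(2z\kappa t)^{|S|/2}$. ∎

**Theorem 1.** *Let $0<\varepsilon<1$ and $\gamma=2z^{3/2}\kappa\tau<1$. For arbitrary $U_i$, $W_{ij}$ and intra-pair tunneling,*

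$$D(\tau,\varepsilon)\le2^N\binom Bk81^k,\qquad k=\min\left\{B,\left\lfloor\Big(\frac{\sqrt\Lambda\,\tau+\sqrt{2\ln(1/\varepsilon)}}{1-\gamma}\Big)^2\right\rfloor\right\}.\tag{6}$$

*If $\sqrt\Lambda\,\tau\le\varepsilon$, then $D(\tau,\varepsilon)=2^N$.*

*Proof.* Take the pairs as cells and keep the configurations with $g\le k$. By (3), the discarded probability is at most $\varepsilon^2$.

Each retained defect set is covered by some $k$ edges, and the hole numbers of a pair take nine values. There are thus at most $\binom Bk81^k$ sectors. Each has dimension $\prod_a\binom2{n_{a\uparrow}}\binom2{n_{a\downarrow}}\le2^N$, because $\binom2n\le2^n$ and there are $N$ holes.

The last claim holds because the norm of the component outside $\mathbb H_s$ grows at a rate of at most $\|KP_s\|=\sqrt\Lambda$. ∎

The proof uses only the conservation law of $H_0$. It therefore also covers the spin-dependent interactions allowed in [5].

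### 3.2 Optimality

In this subsection, each pair is coupled through $T$ or $W$ to at most $z$ other pairs, as in the nearest-neighbor Hamiltonian of [5]. The intra-pair tunneling amplitudes have modulus at least $T_0>0$, and we put $\tau_0=(z+1)\pi/(2T_0)$.

Choose a configuration $\xi\in\mathbb H_s$, with each hole on a definite site. A set $F$ of weak bonds is a *resonant forest* for $\xi$ if:

- each bond of $F$ has exactly one end occupied in $\xi$;
- $F$ has no cycles;
- no bond outside $F$ joins two sites of the same tree of $F$.

Its weight is $\Lambda_F=\sum_{ij\in F}T_{ij}^2$.

**Theorem 2.** *Fix $0<\varepsilon<1$. There are constants $C,x_0>0$, depending only on $z$ and $\varepsilon$, with the following property. If $x=\kappa\tau\le x_0$, $\tau\ge\tau_0$ and $N\ge x^{-4}$, then for every resonant forest*

$$\Lambda_F(\tau-\tau_0)^2\ln\frac1{x^2}-CNx^2\ \le\ \ln\frac{D(\tau,\varepsilon)}{2^N}\ \le\ \Lambda\tau^2\ln\frac1{x^2}+CNx^2 .\tag{7}$$

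*Proof.* All implied constants depend only on $z$ and $\varepsilon$. In (6),

$$k=\Lambda\tau^2+O(Nx^3+\sqrt N x+1)=\Lambda\tau^2+O(Nx^3).$$

The upper bound follows from

$$\ln\Big[\binom Bk81^k\Big]\le k\ln\frac1{x^2}+k\ln\frac{81ezNx^2}{k}\le k\ln\frac1{x^2}+81zNx^2 .$$

For the lower bound, we construct a random state whose average density matrix has small norm. A subspace within $\varepsilon$ of all reachable states is also within $\varepsilon$ of their limits. We may therefore use two limiting operations.

First, short strong pulses apply any phase $\exp(i\sum_j\theta_jn_j)$ in vanishing time. Second, add potentials $\omega\ell_i$, with integer $\ell_i$, for a duration $t$. As $\omega\to\infty$ through multiples of $2\pi/t$, the bonds with $\ell_i\ne\ell_j$ average out in the rotating frame. We call these bonds *frozen*.

*Step 1: resonant leakage.* Start from $\xi$ and freeze all bonds outside $F$ for a time $t_1=\tau-\tau_0$. This is possible by the third forest condition. Choose the remaining potentials so that every hop from $\xi$ across a bond of $F$ leaves the diagonal energy unchanged. This prescribes $v_j-v_i$ on each bond, which is consistent because $F$ has no cycles.

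Put $\mu=\Lambda_Ft_1^2=O(Nx^2)$. Apply Lemma 1 with single sites as cells. The degree is at most $2z$, and $\Lambda$ becomes $\Lambda_F$. Integrating the tail (3) gives

$$\langle(|Y|-2\mu)_+\rangle=O(x\mu+\sqrt\mu+1)=O(Nx^3).\tag{8}$$

Call a pair *charged* if its hole number is not one, and let $Z$ be the set of charged pairs. Then $|Z|\le|Y|$. We now bound $\langle|Z|\rangle$ from below.

Take $b=ij\in F$, where $\xi$ has a hole of spin $\sigma$ at $i$, and put $h=c^\dagger_{j\sigma}c_{i\sigma}$. Let $S_b$ contain the sites of the two pairs meeting $b$ and of all pairs coupled to them. Let $E^0_b$ project onto agreement with $\xi$ on $S_b$, and set $E_b=hE_b^0h^\dagger$.

Let $H'$ be the Hamiltonian of this step without the bonds that touch $S_b$. It commutes with $E_b^0$ and $E_b$, and resonance gives $H'hE_b^0=hH'E_b^0$. The vectors $u=E_b^0\psi$ and $w=h^\dagger E_b\psi$ obey

$$i\dot u=H'u+O(\kappa x),\qquad i\dot w=H'w-T_{ij}u+O(\kappa x).$$

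To justify the error terms, note that only $O(1)$ bonds touch $S_b$. A hop on one of them that ends in the range of $E_b^0$ starts with a defect in $S_b$. A hop on a bond other than $b$ that ends in the range of $E_b$ starts with a defect at $i$ or $j$. By Lemma 1, each of these components of $\psi$ has norm $O(x)$.

Since $u(0)=\xi$ and $w(0)=0$, integration in the interaction picture of $H'$ gives $\|w(t_1)\|\ge|T_{ij}|t_1-O(x^2)$. Thus $\langle E_b\rangle\ge T_{ij}^2t_1^2-O(x^3)$.

Each event $E_b$ charges two pairs, and the events of two bonds meeting the same pair exclude each other. Therefore $\langle|Z|\rangle\ge2\mu-O(Nx^3)$. Together with (8) and $|Z|\le|Y|$, this gives $\langle(2\mu-|Z|)_+\rangle=O(Nx^3)$.

Let $\zeta=C_1Nx^3$, and let $\psi^*$ be the component of $\psi(t_1)$ on configurations with

$$2\mu-\zeta\le|Z|\le|Y|\le2\mu+\zeta .\tag{9}$$

For a sufficiently large constant $C_1$, Markov's inequality gives $\|\psi(t_1)-\psi^*\|\le(1-\varepsilon)/2$.

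*Step 2: flipping qubits.* Color the pairs with $z+1$ colors so that coupled pairs have different colors. For any set $\mathcal A$ of pairs, define a unitary $V_{\mathcal A}$ with one round for each color.

In each round, unfreeze only the internal bonds of the pairs of $\mathcal A$ that have that color. A bond of amplitude $T$ stays open for a time $\pi/(2|T|)$. Tune it to resonance for the classical history that starts from $\xi$. All rounds fit into the time $\tau_0$. Up to a phase, $V_{\mathcal A}$ maps $\xi$ to the configuration $\xi^{\mathcal A}$ in which the qubits of $\mathcal A$ are flipped. It also conserves the charge of every pair.

Now apply $V_{\mathcal A}$ to a configuration with defect set $Y$. After $c$ rounds, all pairs at distance greater than $c$ from $Y$ in the coupling graph have followed the intended history. This holds by induction, since the neighbors of a flipping pair are frozen during its round. Every final configuration therefore agrees with $\xi^{\mathcal A}$ outside a set of $O(|Y|)$ pairs determined by $Y$.

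*Step 3: counting.* Write $\psi^*=\sum_q\psi_q$, where $q$ lists the charges of all pairs. Each charged pair contains a defective site. By (4), (9) and a union bound over these sites,

$$\|\psi_q\|^2\le(8zx)^{2\mu-\zeta}.$$

For fixed $q$, a set $Y$ satisfying (9) consists of one site from each charged pair and at most $2\zeta$ further sites. The number of such sets is at most

$$2^{2\mu+\zeta}\sum_{j\le2\zeta}\binom{2N}j=e^{O(Nx^2)}.$$

By Step 2, the set $Y$ and a final configuration determine $\mathcal A$ up to $2^{O(|Y|)}$ choices. Any configuration therefore occurs in $V_{\mathcal A}\psi_q$ for at most $e^{O(Nx^2)}$ sets $\mathcal A$.

Choose $\mathcal A$ uniformly at random. Then apply independent uniform phases conjugate to the pair charges. Let $\phi$ be the resulting image of $\psi^*$. Its average density matrix is

$$\rho=2^{-N}\sum_q\sum_{\mathcal A}V_{\mathcal A}|\psi_q\rangle\langle\psi_q|V_{\mathcal A}^\dagger .$$

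Different $q$ give orthogonal blocks. Also, $|\chi\rangle\langle\chi|$ is at most $\|\chi\|^2$ times the projector onto the configurations occurring in $\chi$. Hence

$$\|\rho\|\le2^{-N}e^{O(Nx^2)}(8zx)^{2\mu-\zeta}=2^{-N}x^{2\mu}e^{O(Nx^2)}.$$

Let $\Pi$ project onto an optimal subspace, of dimension $D$. Every $\phi$ is within $(1-\varepsilon)/2$ of a limit of reachable states, so $\|\Pi\phi\|\ge(1-\varepsilon)/2$. Consequently

$$(1-\varepsilon)^2/4\le\operatorname{tr}\Pi\rho\le D\|\rho\|.$$

Taking logarithms proves the lower bound. ∎

Every layout has a resonant forest with $\Lambda_F\ge\Lambda/(128z)$. To see this, split the weak bonds into at most $4z$ matchings and take the heaviest. For a random $\xi$, each bond has exactly one occupied end with probability $1/2$. Some $\xi$ therefore gives $\Lambda_F\ge\sum T_{ij}^2/(8z)$, with the sum over weak bonds, while $\Lambda\le\sum_b\|K_b\|^2\le16\sum T_{ij}^2$. For $\tau\ge2\tau_0$, the logarithmic terms in (7) thus always agree up to a constant factor.

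For two natural layouts the constants agree as well. In the *chain*, the right site of pair $a$ is bonded to the left site of pair $a+1$. In the *brick wall*, the pairs fill a square patch of $\mathbb Z^2$, and the right site of $(a_1,a_2)$ is bonded to the left sites of $(a_1+1,a_2)$ and $(a_1,a_2+1)$.

**Corollary.** *Let all weak bonds have amplitude $T'$, and put $y=|T'|\tau$. Let $\nu=1$ for the chain and $\nu=2$ for the brick wall. For small $y$, $\tau\ge\tau_0\ln(1/y)$ and $N\ge y^{-4}$, every spin block satisfies*

$$\frac1N\ln D(\tau,\varepsilon)=\ln2+\nu y^2\ln\frac1{y^2}+O(y^2).\tag{10}$$

*Proof.* Here $x=2y$. For a single bond $b=ij$, the operator $P_sK_b^2P_s$ is diagonal and at most $T'^2(n_i+n_j)$. Each site has at most $\nu$ weak bonds, so $\Lambda\le\nu NT'^2$.

Now place every hole on a right site. The weak bonds form disjoint paths, and each internal bond joins two different paths. All weak bonds together therefore form a resonant forest, with $\Lambda_F=(\nu N-O(\sqrt N))T'^2$. Substitution in (7) gives (10). ∎

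### 3.3 Smooth pulses and a charging gap

The pulses in Theorem 2 drive leakage resonantly. We now show that moderate, smooth pulses keep the state in the desired space for much longer. Here $W$ may again have any range.

For a pair $a$ with sites $aL$ and $aR$, put $q_a=n_{aL}+n_{aR}-1$ and $d_a=n_{aL}-n_{aR}$. The Coulomb energy is a quadratic polynomial in these variables. Up to a constant, we can therefore write $H_0(t)=G+L(t)$ with the following parts.

- $G$ collects the static terms proportional to $q_a$, $q_aq_{a'}$, $q_ad_a$ and $d_a^2-1$. It vanishes on $\mathbb H_d$. For a fixed charge pattern $q$, it acts only on the charged pairs.
- $L(t)$ collects the intra-pair tunneling, the pulses, and the terms $d_a$, $d_ad_{a'}$ and $q_ad_{a'}$ with $a\ne a'$.

Let $m(q)$ be the number of charged pairs. We make two hypotheses.

1. **Charging gap.** $G\ge\Delta\,m(q)$ on every pattern $q$, for some $\Delta>0$.
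2. **Smoothness.** The pulses are analytic in the strip $|\operatorname{Im}t|<1/J$. In this strip, the norms of the terms of $L(t)$ that involve any one pair sum to at most $J$.

For example, identical uncoupled pairs with $U\ge W$ each contribute $\tfrac14(U+W)q_a^2+\tfrac14(U-W)(d_a^2-1)$, apart from linear terms that sum to zero. This gives $\Delta=W/2$. The hypotheses require no spatial decay of the couplings $q_aq_{a'}$.

**Theorem 3.** *Under these hypotheses, let $\alpha=30\kappa\sqrt{zB}\le\Delta/8$. If $\psi(0)\in\mathbb H_s$ is normalized, then for $t\le\tau$*

$$\|(1-P)\psi(t)\|\le\eta:=\frac{2\alpha}\Delta+2\alpha\tau\,2^{-\Delta/(6J)},\qquad\|(1-P_s)\psi(t)\|\le(1+\alpha\tau)\eta .\tag{11}$$

*If all spins are parallel, the second bound improves to $\eta$.*

*Proof.* Put $Q=1-P$. We seek a nearly invariant subspace as the range of $\Omega=P+X(t)$, with $X=QXP$. Define $H_{\rm eff}=LP+PKX$. Since $PKP=0$,

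$$H\Omega-i\dot\Omega-\Omega H_{\rm eff}=GX+\mathcal F(X),\tag{12}$$

where

$$\mathcal F(X)=KP+[L,X]-i\dot X+QKX-XPKX .$$

For an operator $\Phi(t)=\Phi(t)P$, let $\Phi_q$ be its component with final pattern $q$. Consider decompositions $\Phi_q=\sum_S\Phi_SP$ over sets $S$ of pairs. Each $\Phi_S$ is analytic, acts on $S$, and sends states with one hole in each pair of $S$ to the pattern $q$. For $0<\lambda\le1$, set

$$|\Phi_q|_\lambda=\inf\sum_Se^{\lambda|S|}\sup_{|\operatorname{Im}t|<\lambda/J}\|\Phi_S(t)\|,\qquad\|\Phi\|_\lambda^2=\sum_q|\Phi_q|_\lambda^2 .$$

Different patterns have orthogonal ranges, so $\|\Phi\|_\lambda$ bounds the operator norm. It also satisfies $\|\Phi P\Phi'\|_\lambda\le\|\Phi\|_\lambda\|\Phi'\|_\lambda$.

Let $\Phi=Q\Phi P$ and $X=-G^{-1}\Phi$. Since $G^{-1}$ does not enlarge supports, $|X_q|_\lambda\le|\Phi_q|_\lambda/(\Delta m(q))$, and $m(q)\ge2$ for $q\neq0$. We claim that for $0<\delta<\lambda$,

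$$\|X\|_\lambda\le\frac{\|\Phi\|_\lambda}{2\Delta},\qquad\|[L,X]-i\dot X\|_{\lambda-\delta}\le\frac{3J}\delta\|X\|_\lambda,\qquad\|KX\|_\lambda\le\frac\alpha\Delta\|\Phi\|_\lambda .\tag{13}$$

The first bound is immediate. For the second, commuting a term on $S$ with $L$ costs a factor $2J|S|$ and adds at most one pair. Since $|S|e^{-\delta|S|}\le1/(e\delta)$, this contributes $2J/\delta$. Cauchy's estimate for the derivative contributes $J/\delta$.

For the third, $|(KX)_q|_\lambda\le e^2\kappa\sum_{q'}|X_{q'}|_\lambda$, where $q'$ runs over patterns one hop from $q$. We split these hops into two classes.

- The edge touches a charged pair of $q'$. There are at most $2B$ such hops for each $q$, and at most $2z\,m(q')$ for each $q'$.
- The edge touches no charged pair of $q'$. Then $m(q)=m(q')+2\le2m(q')$. There are at most $z\,m(q)$ such hops for each $q$, and at most $2B$ for each $q'$.

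Applying the Cauchy–Schwarz inequality to each class gives

$$\|KX\|_\lambda\le4e^2\kappa\sqrt{zB}\,\Big(\sum_{q'}m(q')|X_{q'}|^2_\lambda\Big)^{1/2}.$$

This proves (13), since $4e^2<30$. We also have $\|KP\|_1\le e^2\kappa\sqrt{2B}\le\alpha$.

Now iterate $\Phi_0=0$ and $\Phi_{j+1}=\mathcal F(-G^{-1}\Phi_j)$, with $\delta=6J/\Delta$. On the ball $\|\Phi\|_\lambda\le2\alpha$, the bounds (13) show that this map has Lipschitz constant at most

$$\frac{3J}{2\delta\Delta}+\frac\alpha\Delta+\frac{2\alpha^2}{\Delta^2}<\frac12$$

from $\|\cdot\|_\lambda$ to $\|\cdot\|_{\lambda-\delta}$. By induction, $\|\Phi_{j+1}-\Phi_j\|_{1-j\delta}\le2^{-j}\alpha$ whenever $j\delta<1$.

Stop at the largest such $j$ and take $X=-G^{-1}\Phi_j$. Then $\|X\|\le\alpha/\Delta$. The right side of (12) equals $\Phi_{j+1}-\Phi_j$, so its norm is at most $r_0=2\alpha\,2^{-\Delta/(6J)}$.

For $\phi\in\mathbb H_d$, equation (12) says that evolution for a time $dt$ sends $\Omega(t)\phi$ into the range of $\Omega(t+dt)$, up to an error $r_0\|\phi\|dt+O(dt^2)$. Since $\|\phi\|\le\|\Omega\phi\|$, the distance of $\psi(t)$ from the range of $\Omega(t)$ grows at a rate of at most $r_0$. This distance starts at no more than $\|X\|$, and $\|Q\psi\|$ exceeds it by at most $\|X\|$. This proves the first bound in (11).

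The component $(P-P_s)\psi$ is driven only by $PKQ\psi$, so its norm is at most $\alpha\tau\eta$. For parallel spins it vanishes by conservation of $N_\uparrow$ and $N_\downarrow$. ∎

The two assumptions of [5] are thus guaranteed on different time scales. Since $\alpha=O(\kappa\sqrt N)$, qubit loss stays small for $N\ll(\Delta/\kappa)^2$ up to times exponential in $\Delta/J$. If $2^{\Delta/(6J)}\ge(\Delta/\alpha)^2$, an arbitrary spin pattern is preserved for $\tau\ll\Delta/(N\kappa^2)$. Unlike the estimates for local observables in [11, 12], Theorem 3 restricts $N$. In exchange, it controls the full state vector.

### 3.4 Classical memory

Table 1 summarizes the number of amplitudes needed to store a state.

**Table 1.** Required dimension for one initial spin block.

| Situation | Dimension | Result |
|---|---|---|
| No inter-pair tunneling | $2^N$ | [5] |
| Connected array, $\varepsilon=0$ | $\binom{2N}{N_\uparrow}\binom{2N}{N_\downarrow}$ | Proposition 1 |
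| Any pulses, $\sqrt\Lambda\tau\le\varepsilon$ | $2^N$ | Theorem 1 |
| Any pulses, $\gamma<1$ | at most $2^N\binom Bk81^k$ | Theorem 1 |
| Any pulses, chain or brick wall | $2^Ne^{N[\nu y^2\ln(1/y^2)+O(y^2)]}$, optimal | Corollary |
| Gap and smooth pulses, $(1+\alpha\tau)\eta\le\varepsilon$ | $2^N$ | Theorem 3 |
| Gap and smooth pulses, parallel spins, $\eta\le\varepsilon$ | $2^N$ | Theorem 3 |

As an illustration, take a chain with $T'=1.28\times10^{-5}$ eV, the inter-pair figure quoted in [5], and $\tau=0.5$ ps. Then $y<0.01$, and (6) gives $\limsup_{N\to\infty}D^{1/N}<2.004$ for arbitrary pulses. The corresponding factor for the full space is $256/27\approx9.48$.

The Hamiltonian can be truncated as well. Its restriction to $g\le k+1$ still obeys (5), and hence (3). By Duhamel's formula, it reproduces the true evolution with error at most $B\kappa\tau\varepsilon$. The prefactor can be absorbed by decreasing $\varepsilon$, which enters $k$ only logarithmically. For bounded $z$, the truncated matrix has $O(N)$ nonzero entries per column, all read directly from (1).

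## 4. Conclusion

We have analyzed the Hilbert space of $N$ DBP⁻ qubits without assuming that charge and spin stay in their pairs. Exact reduction to $2^N$ states fails once weak tunneling connects the array, but an explicit space of slightly larger exponential size approximates every reachable state. Its excess exponent is optimal, including the leading constant, for chain and brick-wall arrays. With a charging gap and smooth pulses, the loss-free space remains accurate for exponentially long times.

The lower bound assumes interactions of bounded range and gate potentials of unrestricted amplitude. It concerns storage in a fixed basis, as in [5], and does not constrain nonlinear encodings such as tensor networks. The sharp constant for other layouts remains open.
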